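\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Tr{{\rm Tr}}

\begin{document}

\title{The Camina groups of nilpotence class $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Camina groups $G$ of nilpotence class $3$ up to isoclinism in terms of commutative semifields and spaces of alternating forms.  In particular, we determine which groups occur as $G/Z(G)$, answering a question of Lewis.  We prove that if $|Z(G)|^2 > |G':Z(G)|$, then $G/Z(G)$ is either a Heisenberg group or the group of a twisted field of dimension $3$.  For every quotient other than a Heisenberg group, we find all of the possible orders of $Z(G)$.
\end{abstract}

\maketitle

\section{Introduction}

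All groups in this paper are finite, and we write $G_3 = [G',G]$.  Let $1 < N < G$ be a normal subgroup.  Then $(G,N)$ is a {\it Camina pair} if each coset of $N$ other than $N$ itself lies in a single conjugacy class of $G$.  This forces $Z(G) \le N \le G'$.  When $N = G'$, one calls $G$ a {\it Camina group}.  The pairs with $N = Z(G)$ are the subject of \cite{pairs}, where Lewis bounds $|Z(G)|$ in terms of $|G:Z(G)|$ and $|G':Z(G)|$.

Dark and Scoppola \cite{DaSc} showed that a Camina group is a Frobenius group or a $p$-group of nilpotence class at most $3$.  Those of class $2$ are the semi-extraspecial groups, and their commutator maps are just the vector spaces of nondegenerate alternating forms.  No comparable description has been available in class $3$, where both $(G,G')$ and $(G,Z(G))$ are Camina pairs.  Our goal is to give one.

Let $G$ be a Camina $p$-group of class $3$.  Macdonald \cite{MacD1}, \cite{more} proved that $p$ is odd, that $G_3 = Z(G)$, and that
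$$
|G:G'| = p^{2n}, \qquad |G':G_3| = p^n
$$
with $n$ even.  We write $|G_3| = p^m$.  Two problems about these groups stand out.

The first is to identify $G/G_3$.  In the examples of \cite{MacD1}, \cite{more}, \cite{MaSc}, and \cite{DaSc}, it is the Heisenberg group over the field of order $p^n$.  Lewis \cite{cents} used a computer to find two $3$-groups where it is not, and he asked which groups can occur (see also \cite{ses}).

The second is to find the possible values of $m$.  Macdonald \cite{more} asserted that $m \le n$, but Dark and Scoppola found a flaw in the argument and proved that $m < 3n/2$.  Mann and Scoppola \cite{MaSc} showed that $G/G_3$ is a Heisenberg group if $m = n$.  Lewis \cite{cents} showed that $m \le n/2$ if $C_G(G') > G'$.  He also showed that otherwise $G/G_3$ has $p^a + 1$ abelian subgroups of order $p^{2n}$ for some $a \ge m/2$.

We solve the first problem, and we solve the second for every quotient except the Heisenberg group.  Let $F$ be the field of order $p$, with $p$ odd.  An alternating bilinear map $\omega : V \times V \rightarrow W$ of $F$-spaces defines a group $H(\omega)$ on the set $V \times W$ by
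$$
(v,w)(v',w') = (v + v', w + w' + \tfrac12 \omega (v,v')).
$$
A {\it semifield} is a finite, not necessarily associative, ring with identity and without zero divisors.  Let $A$ be a commutative semifield of order $p^n$ with dual space $A^*$.  Let $\beta$ be an $F$-trilinear form on $A$ that is alternating in its first two arguments.  We write $H(A,\beta)$ for the group given by $V = A \oplus A^*$, $W = A^*$, and
\begin{equation} \label{omegaA}
\omega ((a,c),(a',c'))(x) = c'(ax) - c(a'x) + \beta (a,a',x).
\end{equation}
We say $\beta$ is {\it balanced} if $\beta (a,b,x) + \beta (b,x,a) + \beta (x,a,b) = 0$ identically.

\begin{thm} \label{first}
A group $H$ is isomorphic to $G/G_3$ for some Camina group $G$ of class $3$ if and only if $H \cong H(A,\beta)$, where $A$ is a commutative semifield of order $p^n$, the prime $p$ is odd, $n$ is even, and $\beta$ is balanced.
\end{thm}

Thus, the Heisenberg group is far from typical.

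\begin{thm} \label{second}
Let $p$ be odd and $n$ be even, and let $s \ge 1$ be the number of commutative semifields of order $p^n$ up to isomorphism.  The number of groups of order $p^{3n}$ that occur as $G/G_3$ for a Camina group $G$ of class $3$ lies between $s p^{(n^3 - n)/3 - 5n^2}$ and $s p^{(n^3 - n)/3}$.
\end{thm}

The situation is much more rigid when $G'$ is self-centralizing.  Let $T$ be a symmetric trilinear form on an $n$-dimensional $F$-space $D$.  We say $T$ is {\it nonsingular} if $T(a,b,\cdot) \ne 0$ whenever $a$ and $b$ are nonzero.  We write $H(T)$ for the group given by $V = D \oplus D$, $W = D^*$, and
\begin{equation} \label{omegaT}
\omega ((a,b),(a',b'))(x) = T(a,b',x) - T(a',b,x).
\end{equation}

\begin{thm} \label{third}
A group $H$ is isomorphic to $G/G_3$ for some Camina group $G$ of class $3$ with $C_G(G') = G'$ if and only if $H \cong H(T)$, where $T$ is a nonsingular symmetric trilinear form of even dimension over a field of odd prime order.
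\end{thm}

There are two natural examples.  Take $D$ to be the field of order $p^n$, and let $\Tr$ be its trace to $F$.  The form $\Tr (abx)$ gives the Heisenberg group.  If $p^n = q^3$ with $q$ a power of $p$, then the form $\Tr ((a^q b^{q^2} + a^{q^2} b^q)x)$ gives a second group of order $q^9$.  This is the group of Albert's commutative twisted field of dimension $3$ over the field of order $q$, and we call it the {\it cubic twisted group}.  If the center is large, nothing else can happen.

\begin{thm} \label{fourth}
Let $G$ be a Camina group of class $3$.  If $|G_3| > |G':G_3|^{1/2}$, then $G/G_3$ is a Heisenberg group or a cubic twisted group.  If $G/G_3$ is not a Heisenberg group, then $|G_3| \le |G':G_3|^{2/3}$.  For every odd prime $p$ and every $n$ divisible by $6$, equality is attained with a cubic twisted quotient of order $p^{3n}$.
\end{thm}

To list the possible orders of $G_3$, we need two definitions.  The {\it centroid} $K$ of $T$ is the set of $F$-linear maps $k : D \rightarrow D$ with $T(ka,b,x) = T(a,kb,x)$ for all $a,b,x$.  We will see that $K$ is a field.  The {\it middle nucleus} of $A$ consists of the elements $\nu$ with $(a\nu)b = a(\nu b)$ for all $a,b$.  We let $N(A,\beta)$ be the $F$-space of those $\nu$ in the middle nucleus for which $(a,b,x) \mapsto \beta (a,b,\nu x)$ is balanced.

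\begin{thm} \label{fifth}
Let $H = H(A,\beta)$ be as in Theorem \ref{first}, and assume $H$ is not a Heisenberg group.  A Camina group $G$ of class $3$ with $G/G_3 \cong H$ and $|G_3| = p^m$ exists if and only if
\begin{enumerate}
\item $1 \le m \le 2\, [K:F]$, in the case that $H \cong H(T)$ for a nonsingular symmetric form $T$ with centroid $K$;
\item $1 \le m \le \min \{ \dim N(A,\beta),\, n/2 \}$, in all other cases.
\end{enumerate}
\end{thm}

Behind these results is Theorem \ref{classification}, which lists all Camina groups of class $3$, up to isoclinism, in two families.  Commutative semifields enter that list as parameters, and we do not classify them.  Also, for the Heisenberg quotient, we do not decide which values $n < m < 3n/2$ occur.

Several of our tools are borrowed.  Ultraspecial groups were related to semifields by Beisiegel \cite{beis} and Verardi \cite{ver}; see \cite{ses} for a survey.  The groups $H(A,\beta)$ belong to the class of generalized semifield groups studied by Lewis and Maglione \cite{LeMa}.  Passing from $A$ to the pairing $(a,c) \mapsto c(a\,\cdot)$ is the duality between commutative and symplectic semifields in Kantor's paper \cite{Kantor}.  Naik, Kitture, and Yadav \cite{NKY} used the Hall--Witt identity in a similar spirit for groups of class $3$ with two class sizes.

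\section{Basics}

Our convention is $[x,y] = x^{-1}y^{-1}xy$.  We first collect the known facts that we need.  A semi-extraspecial group $H$ is {\it ultraspecial} if $|H:H'| = |H'|^2$.

\begin{lemma} \label{known}
Let $G$ be a Camina group of class $3$.  Then $G$ is a $p$-group for an odd prime $p$, and $Z(G) = G_3$.  Furthermore, $G/G_3$ is ultraspecial of exponent $p$ and order $p^{3n}$ with $n$ even.
\end{lemma}

\begin{proof}
The group $G$ is a $p$-group by \cite{DaSc}, and $p$ is odd by Theorem 3.1 of \cite{more}.  The exponent is given by Theorem 1 of \cite{mann}.  The remaining statements are Theorem 5.2 and Corollary 5.3 of \cite{MacD1}.
\end{proof}

We want to replace $G$ by a Lie algebra over $F$.  By Baer's correspondence \cite{Baer}, a group of class $2$ and odd exponent $p$ is the same thing as a Lie algebra of class $2$ over $F$ with the multiplication $a \cdot b = a + b + \frac12 [a,b]$.  Lazard's correspondence would handle class $3$ for $p \ge 5$.  The next lemma shows that the commutator structure can be linearized for $p = 3$ as well.  We write $L' = [L,L]$ and $L_3 = [L',L]$.

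\begin{lemma} \label{Lie}
Let $p$ be odd.  There is a bijection between
\begin{enumerate}
\item[(a)] the isoclinism classes of groups $G$ of class $3$ such that $Z(G) = G_3$ and $G/G_3$ has exponent $p$, and
\item[(b)] the isomorphism classes of finite Lie algebras $L$ over $F$ of class $3$ with $Z(L) = L_3$.
\end{enumerate}
If $G$ corresponds to $L$, then $G/G_3$ is the Baer group of $L/L_3$ and $G'$ is the additive group of $L'$.  The commutator map of $G$ is
\begin{equation} \label{kappa}
\kappa (a,b) = [a,b] + \tfrac12 [[a,b],a+b].
\end{equation}
Finally, $G$ is a Camina group if and only if $[a,L] = L'$ for all $a \in L \setminus L'$.
\end{lemma}

\begin{proof}
Let $G$ be as in (a).  Then $G'$ is abelian and $G_3$ has exponent $p$.  Since $x^p$ is central, $1 = [x^p,y] = [x,y]^p [x,y,x]^{p(p-1)/2} = [x,y]^p$.  So $G'$ is elementary abelian, and we write it additively.  Let $\overline L$ be the Baer Lie algebra of $G/G_3$, and let $\kappa : \overline L \times \overline L \rightarrow G'$ be the commutator map.  Write $t(a,b,c) \in G_3$ for the triple commutator.  It is trilinear and alternating in $a,b$, and its cyclic sum is zero by the Hall--Witt identity.  Define
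$$
\rho (a,b) = \kappa (a,b) - \tfrac12 t(a,b,a+b).
$$
Then $\rho (b,a) = -\rho (a,b)$.  We apply the identity $[xy,z] = [x,z][x,z,y][y,z]$ to both sides of $a \cdot b = (a+b) \cdot \frac12 [a,b]$, and obtain
$$
\kappa (a,c) + \kappa (b,c) + t(a,c,b) = \kappa (a+b,c) + \tfrac12 t(a,b,c).
$$
Consequently,
$$
\rho (a+b,c) - \rho (a,c) - \rho (b,c) = -\tfrac12 \big( t(a,b,c) + t(b,c,a) + t(c,a,b) \big) = 0.
$$
Hence, $\rho$ is bilinear.  Choose a space $L \supseteq G'$ and a linear surjection $L \rightarrow \overline L$ with kernel $G_3$ that extends the natural map on $G'$.  Then $\rho$ defines a Lie bracket on $L$ with $L' = G'$ and $L_3 = G_3$, and (\ref{kappa}) holds.  An isoclinism preserves $\overline L$, $G'$, $\kappa$, and $t$, so it yields an isomorphism of the Lie algebras.  Conversely, an isomorphism of the Lie algebras yields an isoclinism by (\ref{kappa}).

By (\ref{kappa}), we have $\kappa (a,b) = 0$ if and only if $[a,b] = 0$.  Thus, corresponding elements of $G$ and $L$ have centralizers of the same order.  This gives $Z(L) = L_3$ and the last assertion of the lemma.

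It remains to show that every $L$ in (b) arises.  Lift a basis of $L/L'$ to a set $X \subseteq L$.  Take the free associative $F$-algebra on $X$ modulo the words of length $4$, and let $J$ be the ideal generated by $X$.  The Lie subalgebra $\mathfrak L$ generated by $X$ is free nilpotent of class $3$, so it maps onto $L$.  Since $\mathfrak L \cap J^3 = \mathfrak L_3$, we can extend this map linearly to a map $\phi$ on $M = \mathfrak L + J^3$ with $\phi (J^3) = L_3$.  Then $\phi$ is a Lie homomorphism, and its kernel $I$ lies in $J^2$.

Put $e(u) = 1 + u + \frac12 u^2$.  This is a bijection from $J$ to $1 + J$.  For $u,v \in M$ and $i \in I$, expanding the products gives
\begin{align*}
e(u)e(v) &\in e(u + v + \tfrac12 [u,v] + J^3), \\
[e(u),e(v)] &= 1 + [u,v] + \tfrac12 [[u,v],u+v], \\
e(u)(1+i) &= e(u + i + \tfrac12 [u,i]).
\end{align*}
Therefore, $e(M)$ is a group and $1 + I$ is a normal subgroup whose cosets are the sets $e(u + I)$.  So $\phi$ identifies $G = e(M)/(1+I)$ with $L$ as a set.  The first two formulas show that $G$ is as in (a) and that its Lie algebra is $L$.
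\end{proof}

\section{Jacobi forms}

In this section, $H = H(\omega)$ is an ultraspecial group of exponent $p$ and order $p^{3n}$, with $W = H'$.  This means that $\dim V = 2n$, that $\dim W = n$, and that $\omega (v,V) = W$ for every $v \ne 0$.  The last condition is equivalent to $f \circ \omega$ being nondegenerate for every nonzero $f \in W^*$.  Notice that the {\it annihilator} $\{ u \in V \mid \omega (v,u) = 0 \}$ of a vector $v \ne 0$ has dimension $n$.

A {\it Jacobi form} is a bilinear map $\sigma : W \times V \rightarrow F$ satisfying
\begin{equation} \label{Jacobi}
\sigma (\omega (u,v),x) + \sigma (\omega (v,x),u) + \sigma (\omega (x,u),v) = 0
\end{equation}
for all $u,v,x \in V$.  We write ${\mathcal S}(H)$ for the space of Jacobi forms.  (Its dual is one of the layers in the description of the Schur multiplier by Blackburn and Evens \cite{BE}.)  For $\sigma \in {\mathcal S}(H)$, we set $C(\sigma) = \{ v \in V \mid \sigma (W,v) = 0 \}$.  For forms that come from Camina groups, the next lemma goes back to \cite{MacD1} and \cite{MaSc}.

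\begin{lemma} \label{radical}
Let $\sigma$ be a nonzero Jacobi form, and let $C = C(\sigma)$.  Then $\sigma$ induces a perfect pairing of $W$ with $V/C$, and $C$ is the annihilator of each of its nonzero elements.  In particular, if $\sigma'$ is another nonzero Jacobi form, then either $C(\sigma') = C$ or $V = C \oplus C(\sigma')$.
\end{lemma}

\begin{proof}
Let $R = \{ w \in W \mid \sigma (w,V) = 0 \}$, so $R < W$ and $\dim V/C = \dim W/R \le n$.  Taking $u,v \in C$ in (\ref{Jacobi}), we see that $\omega (C,C) \subseteq R$.  Choose a nonzero $f \in W^*$ that vanishes on $R$.  Then $C$ is totally isotropic for the nondegenerate form $f \circ \omega$, so $\dim C \le n$.  We conclude that $\dim C = n$ and $R = 0$.  Now, $\omega (C,C) = 0$, and the other statements follow because annihilators have dimension $n$.
\end{proof}

Let $\Lambda$ be a nonzero subspace of ${\mathcal S}(H)$, and let $\gamma : \sigma \mapsto \gamma_\sigma$ be a linear map from $\Lambda$ to the space of alternating forms on $V$.  Put $Z = \Lambda^*$.  We define a Lie algebra $L(\Lambda,\gamma) = V \oplus W \oplus Z$, with $Z$ central and $[W,W] = 0$, by
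$$
[u,v] = \omega (u,v) + (\sigma \mapsto \gamma_\sigma (u,v)), \qquad [w,v] = (\sigma \mapsto \sigma (w,v))
$$
for $u,v \in V$ and $w \in W$.  The Jacobi identity is (\ref{Jacobi}).  The elements $[w,v]$ span $Z$, and Lemma \ref{radical} shows that the center is $Z$.  We write $G(\Lambda,\gamma)$ for a corresponding group in Lemma \ref{Lie}.  Its center has order $|\Lambda|$, and its central quotient is $H$.

\begin{theorem} \label{parameters}
Every Camina group $G$ of class $3$ with $G/G_3 \cong H$ is isoclinic to some $G(\Lambda,\gamma)$.  Moreover, the following hold.
\begin{enumerate}
\item $G(\Lambda,\gamma)$ is a Camina group if and only if $\gamma_\sigma$ is nondegenerate on $C(\sigma)$ for every nonzero $\sigma \in \Lambda$.
\item In $G = G(\Lambda,\gamma)$, we have $C_G(G') > G'$ if and only if $C(\sigma)$ is the same for all nonzero $\sigma \in \Lambda$.
\item $G(\Lambda,\gamma)$ and $G(\Lambda',\gamma')$ are isoclinic if and only if, after transporting $(\Lambda',\gamma')$ by a pair of linear automorphisms of $V$ and $W$ that preserves $\omega$, we have $\Lambda' = \Lambda$ and
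$$
\gamma'_\sigma (u,v) - \gamma_\sigma (u,v) = \psi_\sigma (\omega (u,v)) + \sigma (\theta v,u) - \sigma (\theta u,v)
$$
for some linear maps $\psi : \Lambda \rightarrow W^*$ and $\theta : V \rightarrow W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be the Lie algebra of $G$.  Choose complements so that $L = V \oplus W \oplus L_3$ and $L' = W \oplus L_3$.  Each $\lambda \in L_3^*$ gives the Jacobi form $\lambda ([w,v])$.  This embeds $L_3^*$ in ${\mathcal S}(H)$ because $[W,V] = L_3$.  The $L_3$-component of the bracket on $V$ provides $\gamma$, and so $L \cong L(\Lambda,\gamma)$.

For (1), let $a = v + w + z$ with $v \ne 0$, and let $B = \{ b \in L \mid [a,b] \in Z \}$.  Since $[a,L] + Z = L'$, we have $[a,L] = L'$ exactly when no nonzero $\sigma \in \Lambda = Z^*$ vanishes on $[a,B]$.  If $v \notin C(\sigma)$, then $\sigma$ does not vanish on $[a,W] \subseteq [a,B]$.  Suppose that $v \in C(\sigma)$.  Then $B = C(\sigma) \oplus W \oplus Z$ by Lemma \ref{radical}.  For $b = c + w' + z' \in B$, the value of $\sigma$ on $[a,b]$ is
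$$
\gamma_\sigma (v,c) + \sigma (w,c) - \sigma (w',v) = \gamma_\sigma (v,c).
$$
This is nonzero for some $b$ if and only if $v$ is not in the radical of $\gamma_\sigma$ on $C(\sigma)$.  Now (1) follows from Lemma \ref{Lie}.

The group $C_G(G')/G'$ is the intersection of the spaces $C(\sigma)$ with $\sigma \in \Lambda$, so (2) follows from Lemma \ref{radical}.

For (3), consider an isomorphism $L(\Lambda,\gamma) \rightarrow L(\Lambda',\gamma')$.  After transporting, we may assume that it induces the identity on $L/L'$ and $L'/L_3$.  Comparing the brackets $[w,v]$, we see that $\Lambda' = \Lambda$ and that it is the identity on $Z$.  It therefore sends $v$ into $v + \theta v + Z$ and sends $w$ to $w + (\sigma \mapsto \psi_\sigma (w))$, for some linear $\theta$ and $\psi$.  A linear map of this shape preserves brackets if and only if the displayed equation holds.
\end{proof}

\section{Commutative semifields}

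We now determine when ${\mathcal S}(H)$ is nonzero.  Observe that every group $H(A,\beta)$ is ultraspecial.  Indeed, fix $x \ne 0$ in (\ref{omegaA}).  The resulting form on $V$ vanishes on $A^* \times A^*$ and pairs $A$ perfectly with $A^*$, so it is nondegenerate.

\begin{lemma} \label{coordinates}
Let $H = H(\omega)$ be ultraspecial, and let $\sigma$ be a nonzero Jacobi form.  Then $\omega$ can be written in the form (\ref{omegaA}), with $A$ a commutative semifield and $\beta$ balanced, in such a way that $C(\sigma) = A^*$.
\end{lemma}

\begin{proof}
Let $C = C(\sigma)$, and let $A$ be a complement to $C$ in $V$.  By Lemma \ref{radical}, we can identify $W$ with $A^*$ by setting $w(x) = \sigma (w,x)$.  For $a,x \in A$, define $a \circ x \in C^*$ to be the map $c \mapsto \omega (a,c)(x)$.  Applied to $a$, $c$, and $x$, equation (\ref{Jacobi}) says that $a \circ x = x \circ a$.

Suppose that $a \ne 0$.  Then $a$ does not annihilate any nonzero element of $C$, so $c \mapsto \omega (a,c)$ is a bijection from $C$ to $W$.  Hence, $a \circ x \ne 0$ for $x \ne 0$.  Fix a nonzero $e \in A$, and identify $A$ with $C^*$ by $x \mapsto e \circ x$.  This turns $\circ$ into a commutative multiplication on $A$ with identity $e$ and no zero divisors.  Also, $C = A^*$ and $\omega (a,c)(x) = c(ax)$.

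Finally, put $\beta (a,a',x) = \omega (a,a')(x)$.  Since $\omega (C,C) = 0$, we obtain (\ref{omegaA}).  Equation (\ref{Jacobi}) for three elements of $A$ says that $\beta$ is balanced.
\end{proof}

Next, we find all of the Jacobi forms that belong to a given subspace $C$.

\begin{lemma} \label{nucleus}
Let $H = H(A,\beta)$.  The Jacobi forms $\sigma$ with $A^* \le C(\sigma)$ are exactly the forms $\sigma_\nu (w,(a,c)) = w(\nu a)$ with $\nu \in N(A,\beta)$.
\end{lemma}

\begin{proof}
A bilinear form on $W \times V$ that vanishes on $W \times A^*$ is given by $(w,(a,c)) \mapsto w(ka)$ for a unique linear map $k : A \rightarrow A$.  We check (\ref{Jacobi}) on triples of vectors taken from $A \cup A^*$.  It holds trivially when two of the vectors lie in $A^*$.  When one of them lies in $A^*$, it says that $(ka)b = a(kb)$ for all $a,b \in A$.  Taking $a = 1$, we see that this holds if and only if $k$ is multiplication by an element $\nu$ of the middle nucleus.  When all three vectors lie in $A$, it says that $\beta (a,b,\nu x)$ is balanced.
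\end{proof}

From now on, we identify $\nu$ with $\sigma_\nu$.  The following result contains the bound $m \le n/2$ from Theorem 1 of \cite{cents}.

\begin{lemma} \label{one space}
Let $H = H(A,\beta)$ with $|A| = p^n$ and $n$ even, and let $\Lambda$ be a nonzero subspace of $N(A,\beta)$.  There exists $\gamma$ such that $G(\Lambda,\gamma)$ is a Camina group if and only if $\dim \Lambda \le n/2$.
\end{lemma}

\begin{proof}
By Theorem \ref{parameters}, we need each $\gamma_\nu$ with $\nu \ne 0$ to be nondegenerate on $A^*$.  The Pfaffian of this restriction is a form of degree $n/2$ in $\nu$.  If it has no nontrivial zero, then $\dim \Lambda \le n/2$ by Chevalley's theorem.

Conversely, suppose that $\dim \Lambda \le n/2$.  Let $E_0$ be the field of order $p^{n/2}$.  Embed $\Lambda$ linearly in $E_0$, and view $A^*$ as $E_0^2$.  Then $\gamma_\nu ((a,c),(a',c')) = \Tr_{E_0/F} (\nu \det (c,c'))$ has the required property.
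\end{proof}

We can now answer Lewis's question.

\begin{proof}[Proof of Theorem \ref{first}]
If $H \cong G/G_3$, then ${\mathcal S}(H) \ne 0$ by Lemma \ref{known} and Theorem \ref{parameters}.  Lemmas \ref{known} and \ref{coordinates} show that $H$ has the stated form.  Conversely, if $\beta$ is balanced, then $1 \in N(A,\beta)$, and we apply Lemma \ref{one space} with $\Lambda = F \cdot 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The cyclic sum is the exterior multiplication map $\bigwedge^2 A^* \otimes A^* \rightarrow \bigwedge^3 A^*$, which is surjective.  Thus, the balanced forms make up a space of dimension $n \binom n2 - \binom n3 = (n^3 - n)/3$.  With Theorem \ref{first}, this gives the upper bound.

For the lower bound, put one semifield of each isomorphism type on a fixed space $A$.  The map $\omega$ in (\ref{omegaA}) determines both the multiplication and $\beta$.  Two such maps give isomorphic groups only if they lie in the same orbit of ${\rm GL}(V) \times {\rm GL}(W)$, and this group has order less than $p^{5n^2}$.
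\end{proof}

The necessary conditions listed in \cite{cents} are that $H$ is ultraspecial of exponent $p$ and has an abelian subgroup of order $|H:H'|$.  These are not sufficient, even when $n$ is even.

\begin{corollary}
Let $A$ be the field of order $p^n$, where $p$ is odd and $n \ge 6$ is even.  Among all trilinear forms $\beta$ that are alternating in the first two arguments, the proportion for which $H(A,\beta)$ is the central quotient of a Camina group of class $3$ is less than $p^{n - \binom n3} < 1$.
\end{corollary}

\begin{proof}
Suppose that $\sigma$ is a nonzero Jacobi form.  If $C(\sigma) = A^*$, then $N(A,\beta) \ne 0$.  Otherwise, Lemma \ref{radical} gives $C(\sigma) \cap A^* = 0$, so $C(\sigma)$ is the graph of a linear map $\theta : A \rightarrow A^*$.  As $\omega$ vanishes on this graph, $\beta (a,a',x) = (\theta a)(a'x) - (\theta a')(ax)$, which is balanced.  So $N(A,\beta) \ne 0$ in both cases.  Each of the $p^n - 1$ nonzero elements of $A$ lies in $N(A,\beta)$ for a proportion $p^{-\binom n3}$ of the forms $\beta$.
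\end{proof}

\section{Self-centralizing derived subgroups}

We turn to the case where $C(\sigma)$ varies with $\sigma$.  One Jacobi form produced a symmetry between two arguments of a trilinear form.  A second one produces the full symmetric group.

\begin{lemma} \label{symmetric}
Let $H = H(\omega)$ be ultraspecial, and suppose that $\sigma_1$ and $\sigma_2$ are nonzero Jacobi forms with $C(\sigma_1) \ne C(\sigma_2)$.  Then $\omega$ can be written in the form (\ref{omegaT}) for a nonsingular symmetric trilinear form $T$.
\end{lemma}

\begin{proof}
Let $D = W^*$.  By Lemma \ref{radical}, the map $v \mapsto (\sigma_1 (\cdot,v), \sigma_2 (\cdot,v))$ is an isomorphism from $V$ to $D \oplus D$, which we treat as an identification.  Then $\sigma_1 (w,(a,b)) = w(a)$ and $\sigma_2 (w,(a,b)) = w(b)$.  The two summands are $C(\sigma_2)$ and $C(\sigma_1)$, so $\omega$ vanishes on each of them.  Hence, (\ref{omegaT}) holds with
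$$
T(a,b,x) = \omega ((a,0),(0,b))(x).
$$
If $a$ and $b$ are nonzero, then $(0,b)$ is not in the annihilator of $(a,0)$, so $T(a,b,\cdot) \ne 0$.

Applying (\ref{Jacobi}) for $\sigma_1$ to $(a,0)$, $(0,b)$, $(x,0)$ gives $T(a,b,x) = T(x,b,a)$.  Applying it for $\sigma_2$ to $(a,0)$, $(0,b)$, $(0,x)$ gives $T(a,b,x) = T(a,x,b)$.  Therefore, $T$ is symmetric.
\end{proof}

Conversely, let $T$ be nonsingular and symmetric.  Then $T(\cdot,\cdot,x)$ is nondegenerate for $x \ne 0$, so $H(T)$ is ultraspecial.  We compute its Jacobi forms.

\begin{lemma} \label{centroid}
Let $T$ be a nonsingular symmetric trilinear form on $D$ with centroid $K$.  Then $K$ is a field.  The Jacobi forms of $H(T)$ are exactly the forms $\sigma_{k,l} (w,(a,b)) = w(ka + lb)$ with $(k,l) \in K^2$.  If $(k,l) \ne (0,0)$, then $C(\sigma_{k,l}) = \{ (ld,-kd) \mid d \in D \}$.
\end{lemma}

\begin{proof}
By symmetry, an element of $K$ can be moved between any two arguments of $T$.  For $k,l \in K$, we have
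$$
T(kla,b,x) = T(la,b,kx) = T(a,lb,kx) = T(a,klb,x),
$$
and also $T(kla,b,x) = T(la,kb,x) = T(a,lkb,x)$.  So $K$ is a commutative ring.  If $ka = 0$ with $a \ne 0$, then $T(a,kb,\cdot) = 0$ for all $b$, and so $k = 0$.  Thus, $K$ is a field.

Every bilinear form on $W \times V$ is $w(ka + lb)$ for unique linear maps $k$ and $l$ on $D$.  Equation (\ref{Jacobi}) is trivial for three vectors in the same summand of $V$.  For $(a,0)$, $(0,b)$, $(x,0)$, it reads $T(a,b,kx) = T(x,b,ka)$, which says that $k \in K$.  In the same way, the triples $(a,0)$, $(0,b)$, $(0,x)$ give the condition $l \in K$.  The description of $C(\sigma_{k,l})$ is now clear.
\end{proof}

We identify ${\mathcal S}(H(T))$ with $K^2$.  Putting the pieces together, we obtain the classification.  Part (3) of Theorem \ref{parameters} decides when two groups on the list with the same quotient are isoclinic.

\begin{theorem} \label{classification}
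Up to isoclinism, the Camina groups of class $3$ are exactly the groups $G = G(\Lambda,\gamma)$ in the following two families, where $p$ is odd.
\begin{enumerate}
\item The quotient is $H(A,\beta)$ with $A$ a commutative semifield and $\beta$ balanced, and $\Lambda$ is a nonzero $F$-subspace of $N(A,\beta)$.  For each nonzero $\nu \in \Lambda$, the form $\gamma_\nu$ is nondegenerate on $A^*$.
\item The quotient is $H(T)$ with $T$ nonsingular and symmetric, and $\Lambda$ is an $F$-subspace of $K^2$ that spans $K^2$ over the centroid $K$.  For each nonzero $(k,l) \in \Lambda$, the form $\gamma_{k,l}$ is nondegenerate on $\{ (ld,-kd) \mid d \in D \}$.
\end{enumerate}
We have $C_G(G') > G'$ in the first family and $C_G(G') = G'$ in the second.
\end{theorem}

\begin{proof}
We apply Lemma \ref{known} and Theorem \ref{parameters}.  If $C(\sigma)$ is the same for all nonzero $\sigma \in \Lambda$, then Lemmas \ref{coordinates} and \ref{nucleus} lead to the first family.  If not, then Lemmas \ref{symmetric} and \ref{centroid} lead to the second.  Here we use that two nonzero elements of $K^2$ have the same space $C(\sigma)$ if and only if they are proportional over $K$.
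\end{proof}

\section{Large centers}

Let $T$ be a nonsingular symmetric trilinear form on $D$ with centroid $K$, and let $\dim_F D = n$.  We call $r = \dim_K D$ the {\it degree} of $T$.  By Lemma \ref{centroid}, the space ${\mathcal S}(H(T))$ has dimension $2n/r$, so $r$ depends only on the group $H(T)$.  A large center requires a small degree, and we now find the forms of degree at most $3$.  For $r = 3$, one could start from Menichetti's classification \cite{Men} of three-dimensional semifields, but a direct argument is short.

\begin{lemma} \label{small degree}
The degree of $T$ is never $2$.  It is $1$ if and only if $H(T)$ is a Heisenberg group, and it is $3$ if and only if $H(T)$ is a cubic twisted group.
\end{lemma}

\begin{proof}
Define $T_K (a,b,x) \in K$ by requiring $\Tr_{K/F} (k\, T_K (a,b,x)) = T(ka,b,x)$ for all $k \in K$.  Then $T_K$ is $K$-trilinear, symmetric, and nonsingular.  Write $T_x$ for the bilinear form $T_K (\cdot,\cdot,x)$.  Multiplying $T_K$ by a nonzero scalar composes $\omega$ with an automorphism of $W$, so it does not change the group.  If $r = 1$, we may therefore take $D = K$ and $T_K (a,b,x) = abx$, and we get the Heisenberg group.  Conversely, the form $\Tr (abx)$ has degree $1$.

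Suppose that $r = 2$, and let $x,y$ be a $K$-basis of $D$.  Define a $K$-linear map $k$ by $T_y (a,b) = T_x (ka,b)$.  Then $k$ is self-adjoint for $T_x$, and hence also for $T_y$.  So $k$ lies in the centroid $K$.  This gives $T_{y - kx} = 0$, a contradiction.

Suppose that $r = 3$.  Let $|K| = q$, and let $E$ be the field of order $q^3$.  The ternary cubic $\Delta (x) = \det T_x$ has no nontrivial zero over $K$.  An absolutely irreducible plane cubic over a finite field has a rational point, so $\Delta$ has a linear factor over $\overline K$.  A rational line, two conjugate lines, or three concurrent conjugate lines would also yield a rational point.  Hence, $\Delta$ is a multiple of $x_0 x_1 x_2$, where the $x_i$ are independent linear forms over $E$ that are conjugate over $K$.  We use $x_0$ to identify $D$ with $E$, so that $x_i = x^{q^i}$ on $D$.

Extend scalars to $\overline K$, and let $P_i$ be the plane $x_i = 0$.  The Galois group preserves $T_K$ and permutes the $P_i$ cyclically.  The map $x \mapsto T_x$ is injective, so the forms $T_x$ with $x \in P_0$ make up a two-dimensional space of singular symmetric forms.  Such a space contains a form of rank $2$.  Choose a basis $x,y$ of $P_0$ so that $T_x$ has rank $2$, and let $u$ span the radical of $T_x$.  The coefficient of $t$ in $\det (T_x + tT_y) = 0$ shows that $T_y (u,u) = 0$.

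Assume first that $T_y (u,\cdot) = 0$.  Then $P_0$ lies in the radical of $T_u$, so $T_u$ is a nonzero multiple of $x_0 \otimes x_0$.  By conjugation, for each $i$ there is a vector $u_i$ with $T_{u_i} = x_i \otimes x_i$.  For $i \ne j$, we have
$$
x_i (u_j)\, x_i = T_K (u_i,u_j,\cdot) = x_j (u_i)\, x_j,
$$
so both sides vanish.  It follows that $T_K$ is diagonal in the coordinates $x_i$.  Then multiplication by any element of $E$ lies in the centroid, contrary to $r = 3$.

Thus, the kernel of $T_y (u,\cdot)$ is a plane $P = \langle u,v \rangle$.  Complete $u,v$ to a basis with a vector $w$.  In this basis,
$$
0 = \det (T_x + tT_y) = -t^2\, T_y (u,w)^2 \big( T_x (v,v) + t\, T_y (v,v) \big).
$$
We deduce that $T_K (P,P,P_0) = 0$.  Suppose that $P \ne P_0$, and choose a basis $a,b,c$ with $P = \langle a,b \rangle$ and $P_0 = \langle a,c \rangle$.  Then $T_K (a,a,\cdot)$ and $T_K (a,b,\cdot)$ vanish on all three basis vectors.  Hence, $\Delta (z)$ is a multiple of $T_K (a,c,z)^2\, T_K (b,b,z)$.  This is impossible, since $\Delta$ has no repeated factor.

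So $P = P_0$, and by conjugation $T_K$ vanishes on $P_i \times P_i \times P_i$ for every $i$.  This means that $T_K$ is a scalar multiple of
$$
\sum_{\{i,j,h\} = \{0,1,2\}} a_i b_j x_h = \Tr_{E/K} \big( (a^q b^{q^2} + a^{q^2} b^q) x \big).
$$
Therefore, $H(T)$ is the cubic twisted group.

Finally, this last form is nonsingular.  For otherwise some $\xi = a/b \ne 0$ satisfies $\xi^q = -\xi$, and then $\xi = \xi^{q^3} = -\xi$.  Its centroid contains the field of order $q$, so its degree is $1$ or $3$.  If the degree were $1$, then some $T_x$ would have rank $1$ over $\overline K$.  But every $T_x$ is a symmetric matrix with zero diagonal, so the degree is $3$.
\end{proof}

We next show that, apart from the Heisenberg group, all of the Jacobi forms of $H(T)$ can be used at once.  For $r = 1$, groups with $m = n$ were already known; see \cite{MaSc} and Section 4 of \cite{DaSc}.

\begin{lemma} \label{existence}
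Let $T$ have degree $r$, and assume that $n$ is even.  Let $\Lambda = K^2$ if $r > 1$.  If $r = 1$, let $\Lambda = E_0^2$, where $E_0$ is the subfield of $K$ of order $p^{n/2}$.  Then there exists $\gamma$ such that $G(\Lambda,\gamma)$ is a Camina group.
\end{lemma}

\begin{proof}
Let $E \supseteq K$ be a field of order $p^n$, and identify $D$ with $E$ as a $K$-space.  Let $E_0$ be the subfield with $[E:E_0] = 2$, and write $\overline x$ for conjugation over $E_0$.  Fix $\iota \in E$ with $\overline \iota = -\iota \ne 0$.  Given $F$-linear maps $\mu, \nu : \Lambda \rightarrow E_0$, we define alternating forms by
$$
\gamma_{k,l} ((a,b),(a',b')) = \Tr_{E/F} \big( \iota \, ( \nu (k,l)\, a \overline{a'} + \mu (k,l)\, b \overline{b'} ) \big).
$$
On the vectors $(ld,-kd)$ and $(ld',-kd')$, this form takes the value $\Tr_{E/F} (\iota\, c(k,l)\, d \overline{d'})$, where
$$
c(k,l) = \mu (k,l)\, k \overline k + \nu (k,l)\, l \overline l.
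$$
By Theorem \ref{parameters} and Lemma \ref{centroid}, it suffices to choose $\mu$ and $\nu$ so that $c$ has no nontrivial zero on $\Lambda$.

If $r = 1$ or $r$ is even, then $\Lambda \subseteq E_0^2$.  Choose an irreducible binary cubic $f = X^3 + \alpha_1 X^2 Y + \alpha_2 X Y^2 + \alpha_3 Y^3$ over $E_0$.  Setting $\mu = k + \alpha_1 l$ and $\nu = \alpha_2 k + \alpha_3 l$, we get $c(k,l) = f(k,l)$, as required.

Now, suppose that $r \ge 3$ is odd.  Then $K_0 = K \cap E_0$ satisfies $[K:K_0] = 2$ and $[E_0:K_0] = r$, and we may take $\iota \in K$.  Choose $f$ as above, but irreducible over $K_0$ and with coefficients in $K_0$.  Choose $\xi_1, \xi_2 \in E_0$ so that $1, \xi_1, \xi_2$ are independent over $K_0$.  Write $k = k_0 + k_1 \iota$ and $l = l_0 + l_1 \iota$ with $k_i, l_i \in K_0$, and set
$$
\mu = k_0 + \alpha_1 l_0 + \xi_1 k_1, \qquad \nu = \alpha_2 k_0 + \alpha_3 l_0 + \xi_2 l_1.
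$$
Suppose that $c(k,l) = 0$.  The coefficients of $\xi_1$ and $\xi_2$ give $k_1 k \overline k = l_1 l \overline l = 0$, so $k_1 = l_1 = 0$.  Then $f(k_0,l_0) = 0$, and thus $k = l = 0$.
\end{proof}

The remaining theorems from the Introduction now follow.  We use the fact that the condition in part (1) of Theorem \ref{parameters} is inherited by nonzero subspaces of $\Lambda$.

\begin{proof}[Proof of Theorem \ref{third}]
The condition is necessary by Lemma \ref{known} and Theorem \ref{classification}.  It is sufficient because the space $\Lambda$ in Lemma \ref{existence} spans $K^2$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Suppose that $m > n/2$.  By Lemma \ref{one space}, the group $G$ is not in the first family of Theorem \ref{classification}.  Hence, $G/G_3 \cong H(T)$ and $n/2 < m \le 2n/r$.  This forces $r < 4$.  By Lemma \ref{small degree}, either $G/G_3$ is a Heisenberg group, or it is a cubic twisted group and $m \le 2n/3$.  This proves the first two statements.  If $6$ divides $n$, then Lemma \ref{existence} applies to the cubic twisted group of order $p^{3n}$ and gives $m = 2n/3$.
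\end{proof}

\begin{proof}[Proof of Theorem \ref{fifth}]
If $H \cong H(T)$, then $r > 1$ by Lemma \ref{small degree}.  We have $m \le \dim {\mathcal S}(H) = 2\,[K:F]$, and every such $m \ge 1$ occurs by Lemma \ref{existence}.  Otherwise, Lemma \ref{symmetric} shows that $C(\sigma)$ is the same for all nonzero Jacobi forms.  Since $1 \in N(A,\beta)$, this common space is $A^*$, and ${\mathcal S}(H) = N(A,\beta)$ by Lemma \ref{nucleus}.  We finish by applying Lemma \ref{one space}.
\end{proof}

\section{Further examples?}

We close with the two questions that our results leave open.

The first concerns the Heisenberg quotient.  Let $E$ be the field of order $p^n$, with $p$ odd and $n$ even.  In this case, Theorem \ref{parameters} and Lemma \ref{centroid} reduce the existence of a Camina group with $|G_3| = p^m$ to a problem in linear algebra.  One needs an $F$-subspace $\Lambda$ of $E^2$ of dimension $m$, together with alternating $F$-bilinear forms $\gamma_\lambda$ on $E^2$ that depend linearly on $\lambda \in \Lambda$.  The requirement is that $\gamma_\lambda$ be nondegenerate on the line $E\lambda$ for each $\lambda \ne 0$.  This is possible for $m \le n$ by Lemma \ref{existence}, and it is impossible for $m \ge 3n/2$ by Lemma 5 of \cite{DaSc}.  We have not determined what happens in between.

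The second is whether nonsingular symmetric trilinear forms of degree $r \ge 4$ exist.  In the language of \cite{Kantor}, such a form is a presemifield that is both commutative and symplectic.  We do not know of any.  If there are none, then by Theorem \ref{third} and Lemma \ref{small degree}, the condition $C_G(G') = G'$ alone forces $G/G_3$ to be a Heisenberg group or a cubic twisted group.

\bigskip

\end{document}
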